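\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Aff}{Aff}
\allowdisplaybreaks

\title[Memory of the Fleming-Viot spine]{The spine of the Fleming-Viot process is not Markov:\\ its law and the time scale $N^4$}
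\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spine of the $N$-particle Brownian Fleming-Viot process in a bounded Lipschitz domain is not a Markov process, for any $N\ge2$ for which the process lives forever. For large $N$ we find the law of the spine on every polynomial time scale. It is a Gibbs measure whose energy has a complete expansion in powers of $1/(N-1)$, and the first term carrying memory is explicit. As a consequence, the spine on $[0,T]$ is close in total variation to a reversible diffusion if $T\ll N^4$, and it is asymptotically singular with respect to every Markov process if $T\gg N^4$. The direction of time becomes visible on the same scale.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to identify the law of the spine of a Fleming-Viot process with finitely many particles. The spine is the only line of descent that never dies. Burdzy, Engl\"ander and Marshall \cite{BEM} proved that, for two Brownian particles in an interval, it is not Brownian motion conditioned to stay in the interval forever. They argued heuristically that its inward drift should be weaker for every number $N$ of particles.

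One might therefore guess that the spine is a diffusion with some other drift. We will show that this is false for every $N$. For large $N$, however, it takes a very long observation to see this. There is an explicit diffusion that no statistical test can tell from the spine on a time interval of length $o(N^4)$, and on intervals much longer than $N^4$ every Markov model fails. Both statements come from a description of the spine to all orders in $1/N$.

\subsection{Literature review}
The particle system was studied in \cite{BHM}. Conditions under which it can be continued for all times were given in \cite{BBF,GK}, and in \cite{MK} for two particles. Some condition is needed: Lin and Lu \cite{LL2} constructed, for every $N\geq3$, a bounded domain in which branching times can accumulate.

Existence and uniqueness of the spine were proved in \cite{GK,BB}. Its convergence to the conditioned process as $N\to\infty$ was proved for finite state spaces in \cite{BB}, for reflected diffusions with soft killing by Tough (see the account in \cite{T}), and for Brownian motion in domains with Lipschitz constant less than $1$ in \cite{BE}. These theorems concern a fixed time interval and do not describe the error.

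For fixed $N$, examples in which the spine differs from the conditioned process were given in \cite{BB,BT,BEM}. The work closest to our result on time reversal is \cite{LL1}. It shows that, for a reversible chain on three states and $N\ge3$, the surviving ancestry can circulate around the three states. Our result applies to Brownian motion in every bounded Lipschitz domain, including an interval, where no circulation is possible. We know of no earlier result on the Markov property of the spine.

\subsection{Heuristics}
Let $\lambda$ and $\phi$ be the principal Dirichlet eigenvalue and eigenfunction. The chance that a particle at $y$ is the ancestor of the distant future is roughly $\phi(y)/N$. Suppose that the spine follows a path $\xi$. It sheds side branches at a rate close to $2\lambda$, and each of them competes with it. A branch born at $\xi_t$ lowers the chance of winning by a factor close to $1-\phi(\xi_t)/N$. So the path is penalized by the potential $2\lambda\phi/N$. This effect is Markovian.

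There is a second effect. A side branch born at time $t$ changes the death rate of the population at a later time $t+s$, by a fraction of order $1/N$ that depends on $\xi_t$. Deaths trigger branchings, so this changes the penalty paid at time $t+s$. The result is an interaction between $\xi_t$ and $\xi_{t+s}$ of size $N^{-2}$, in which the earlier and the later position play different roles. A local perturbation of size $a$ can be detected from a sample of length $a^{-2}$, which suggests the scale $N^4$.

\subsection{On the tools}
Freezing an ancestral line is a standard device. See the many-to-few lemma \cite{HR}, and the particle Gibbs duality \cite{DKP,AD}; the paper \cite{DKP} also contains expansions in $1/N$ for a fixed time horizon. The martingale in Lemma \ref{lem:good} comes from \cite{V,CDGR}. Weighting particles by $\phi$ to study the genealogy is an idea of Tough \cite{T}. Successive correctors are familiar from homogenization, and they are used for a related purpose in \cite{LL1,LL2}. The main new tool is a family of multilinear functions of the configuration on which resampling acts by a closed formula (Lemma \ref{lem:death}).

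\subsection{Organization of the paper}
Section \ref{sec:model} defines the model and states three theorems. Section \ref{sec:fixed} treats a fixed number of particles by a short-time argument. Section \ref{sec:hier} constructs a hierarchy of approximate martingales, and Section \ref{sec:law} derives the law of the spine from it. Section \ref{sec:four} identifies the scale $N^4$.

\section{Model and main results}\label{sec:model}

\subsection{Notation and definitions}
Let $D\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain. Let $N\ge2$ and
\[
\eps=1/(N-1).
\]
Particles $X^1,\dots,X^N$ start from $x_1,\dots,x_N\in D$ and move as independent Brownian motions. A particle that hits $\prt D$ dies and is reborn at the position of one of the other $N-1$ particles, chosen uniformly, from which it inherits its ancestral path. Let $K_t$ be the number of deaths by time $t$, and let $\zeta\le\infty$ be the limit of the death times.

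Suppose that at some time in $[T,\zeta)$ all particles descend from a single particle alive at time $T$. Then we let $J^T=(J_t)_{t\le T}$ be the ancestral path of that particle. Otherwise we let $J^T$ be an extra point $\dagger$. If $\zeta=\infty$ a.s., then there is a.s.\ a unique infinite line of descent \cite{BB}, so $J^T\neq\dagger$ and $J$ is the usual spine.

Let $P_t$ be the semigroup of Brownian motion killed at the exit time $\tau$ from $D$. Let $\lambda$ and $\phi>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-\frac12\Delta$. We normalize $\phi$ by $\int\phi^2=\int\phi$ and put
\[
\alpha(dy)=\frac{\phi(y)\,dy}{\int\phi},\qquad \beta(dy)=\phi(y)\alpha(dy),\qquad \kappa=\alpha(\phi^2).
\]
Both $\alpha$ and $\beta$ are probability measures. Let
\[
S_t=\sum_i\phi(X^i_t),\qquad \pi^i_t=\phi(X^i_t)/S_t,\qquad \pi=\sum_i\pi^i_0\delta_{x_i}.
\]

Let $\Q_x$ be the law of Brownian motion started from $x$ and conditioned to stay in $D$ forever. Its density with respect to Wiener measure on $[0,t]$ is $e^{\lambda t}\bone_{\{t<\tau\}}\phi(\xi_t)/\phi(x)$. Let $q_t(x,y)$ be its transition density with respect to $\beta$. Bounded Lipschitz domains are intrinsically ultracontractive \cite{DS}, so for some $\gamma>0$,
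\begin{equation}\label{eq:IU}
\sup_{x,y}|q_t(x,y)-1|\le Ce^{-\gamma t},\qquad t\ge1.
\end{equation}
Fix an integer $t_0$ with $1/2\le q_{t_0}\le 3/2$. Since $e^{\lambda t}P_t(x,dy)=\phi(x)q_t(x,y)\alpha(dy)$, we also have
\begin{equation}\label{eq:gap}
\|e^{\lambda t}P_tf-\phi\,\alpha(f)\|_\infty\le Ce^{-\gamma t}\|f\|_\infty,\qquad t\ge0.
\end{equation}

Let $\ell_y(s)=-\prt_sP_s1(y)$ be the density of $\tau$ for Brownian motion started from $y$. It is continuous on $D\times[0,\infty)$, by interior regularity for the heat equation. Put
\[
\mu_y(s)=e^{\lambda s}\ell_y(s)-\lambda\phi(y).
\]
Under the initial law $\alpha$, the time $\tau$ is exponential with parameter $\lambda$. Applying \eqref{eq:gap} to the bounded function $y\mapsto\ell_y(1)$, we get
\begin{equation}\label{eq:mu}
\int\mu_y(s)\,\alpha(dy)=0,\qquad \sup_y\int_s^\infty|\mu_y(u)|\,du\le Ce^{-\gamma s}.
\end{equation}

We write $\|\cdot\|$ for the total variation distance, i.e., the supremum over events. Constants $c,C$, and those implicit in $O(\cdot)$, may depend on $D$ and on the parameters $\delta_0,j,k,r$ below. Except in Section \ref{sec:fixed}, they do not depend on $N$, $T$, the starting points or any path.

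\subsection{Freezing ancestral lines}
Let $p\in\{1,2\}$ and let $\xi=(\xi^1,\dots,\xi^p)$ be continuous paths in $D$, started from $x_{i_1},\dots,x_{i_p}$ with distinct indices $i_a$. In the \emph{frozen system}, particle $i_a$ is forced to follow $\xi^a$. The other $N-p$ particles, called \emph{free}, move, die and jump as before. Let $Y_t$ be the list of free particles and let $B_t$ be the number of jumps onto frozen particles by time $t$. We denote expectation for this system by $\E^\xi$.

For constants $\delta,\Lambda>0$, to be chosen in Lemma \ref{lem:good}, we define in both systems
\[
\sigma=\inf\{t: S_t<\delta N\text{ or }K_t>\Lambda N(1+t)\}.
\]

\begin{lemma}\label{lem:many}
Let $\varrho=T\wedge\sigma$, or let $\varrho=T$ if $\zeta=\infty$ a.s. Let $F\ge0$ be a function of $p$ ancestral paths on $[0,\varrho]$ and of the unlabelled history of the system up to $\varrho$. Then
\[
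\E\sum_{j_1,\dots,j_p}F\prod_a\phi(X^{j_a}_\varrho)
=\prod_a\phi(x_{i_a})\int\E^\xi\big[2^{B_\varrho}e^{-p\lambda\varrho}F\big]\prod_a\Q_{x_{i_a}}(d\xi^a).
\]
On the left, $j_a$ runs over the descendants of $i_a$ at time $\varrho$, and $F$ is evaluated on their ancestral paths.
\end{lemma}

\begin{proof}
At each branching, toss a fair coin to decide which offspring keeps the label of the parent. This does not change the law of the labelled system. Given the unlabelled tree, the labels $i_a$ follow prescribed lines with $B$ branch points in total with probability $2^{-B}$. So the sum may be replaced by its single term $j_a=i_a$, multiplied by $2^{B_\varrho}$, on the event that no $i_a$ has died. Until the first of these deaths, the particles $i_a$ are independent Brownian motions, and given their paths the other particles form the frozen system. The change of measure to $\Q$ at the bounded stopping time $\varrho$ gives the formula.
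\end{proof}

\subsection{Main results}
Markov processes are allowed to be time-inhomogeneous throughout.

\begin{theorem}\label{thm:fixed}
Let $N\ge2$ and suppose that $\zeta=\infty$ a.s.\ for all starting points. Let all particles start from the same point $x_0$. Then there is no $T>0$ for which $J^T$ is a Markov process.
\end{theorem}

The assumption on $\zeta$ holds for all $N$ if $D$ is an interval or a smooth domain \cite{BBF,GK}. The next two theorems do not need it. In them we fix $\delta_0>0$ and assume only that
\begin{equation}\label{eq:start}
S_0\ge\delta_0N.
\end{equation}
This holds, for example, if all particles start in a fixed compact subset of $D$.

\begin{theorem}\label{thm:law}
There are functionals $H_{j,T}(\xi)=\int_0^Te_j(t)\,dt$, $j\ge1$, which do not depend on $N$ and have the following properties.

(i) The quantity $e_j(t)$ is a function of $T-t$ and $(\xi_{t+s})_{0\le s\le T-t}$. It is bounded by $C$, and it changes by at most $Ce^{-\gamma u/2}$ if $\xi$ is modified after time $t+u$.

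(ii) For some bounded function $v$,
\begin{align}
H_{1,T}(\xi)&=2\lambda\int_0^T(\kappa-\phi(\xi_t))\,dt,\label{eq:H1}\\
H_{2,T}(\xi)&=\int_0^Tv(T,t,\xi_t)\,dt-4\lambda\iint_{0<t<u<T}\mu_{\xi_t}(u-t)\,\phi(\xi_u)\,dt\,du.\label{eq:H2}
\end{align}

(iii) Let $\G_{k,T}$ be the probability measure proportional to $\exp\big(\sum_{j=1}^k\eps^jH_{j,T}\big)\,d\Q_\pi$. For every $k\ge1$ and all $N$ and $T$,
\[
\|\Law(J^T)-\G_{k,T}\|\le C\Big(\frac1N+\frac T{N^{k+1}}\Big).
\]
\end{theorem}

The functionals are given by the recursion \eqref{eq:rec}.

Let $\psi_N$ be the principal Dirichlet eigenfunction of $-\frac12\Delta+2\lambda\eps\phi$. Let $\Q^N$ be the law of the reversible diffusion with generator $\frac12\Delta+\nabla\log\psi_N\cdot\nabla$ and initial distribution $\pi$.

\begin{theorem}\label{thm:four}
(i) For all $N$ and $T$, the laws on $[0,T]$ satisfy
\[
1-Ce^{-cT/N^4}-\frac CN\ \le\ \inf_{\M}\|\Law(J^T)-\M\|\ \le\ \|\Law(J^T)-\Q^N\|\ \le\ C\Big(\frac1N+\frac{\sqrt T}{N^2}\Big).
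\]
The infimum is taken over the laws of all Markov processes with c\`adl\`ag paths in $\R^d$.

(ii) Let $r\geq1$ and $T\le N^r$. The same lower and upper bounds hold for the distance between the laws of $(J_{N+t})_{0\le t\le T}$ and $(J_{N+T-t})_{0\le t\le T}$.
\end{theorem}

Thus both distances tend to $0$ if $T/N^4\to0$, and to $1$ if $T/N^4\to\infty$. The initial period of length $N$ in (ii) serves only to forget the starting points.

\begin{remark}
Let $D=(0,\pi)$, as in \cite{BEM}. The potential is $V(x)=4\eps\sin(x)/\pi$. The Wronskian $w=\psi_N'\sin-\psi_N\cos$ vanishes at $0$ and $\pi/2$, and $w'=(2V-\mathrm{const})\psi_N\sin$. Since $V$ increases on $(0,\pi/2)$, we get $w<0$ there, that is, $\psi_N'(x)/\psi_N(x)<\cot x$. So the diffusion that imitates the spine for $T\ll N^4$ has a weaker inward drift than conditioned Brownian motion, as the heuristics in \cite{BEM} suggest. We do not prove the corresponding inequality for fixed $N$ conditionally on the positions of all particles.
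\end{remark}

\section{Failure of the Markov property for a fixed number of particles}\label{sec:fixed}

We will show that the Markov property would force the probability of being the ancestor of the spine to factorize, and that the resampling rule forbids this.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
For $x\in D$ and $y\in D^{N-1}$, let $h(x;y)$ be the probability that the spine descends from the first particle when the process starts from $(x,y)$. This function is harmonic in $D^N$ and equals $1/N$ on the diagonal. Hence it is continuous and strictly positive. Put
\[
g(x,z)=h(x;z,x_0,\dots,x_0),\qquad b(x)=g(x,x_0).
\]
If $z$ is close to $\prt D$ then, with high probability, the particle at $z$ dies before the others have moved appreciably. Therefore
\[
\lim_{z\to\prt D}g(x,z)=\eps\big(2g(x,x)+(N-2)b(x)\big).
\]
It follows that $g$ is not of the form
\begin{equation}\label{eq:prod}
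g(x,z)=a(z)b(x).
\end{equation}
Indeed, \eqref{eq:prod} gives $\lim_{z\to\prt D}a(z)=\eps(2a(x)+N-2)$ for all $x$. Then $a$ is constant and equal to $a(x_0)=1$, so $1=N/(N-1)$.

Suppose that $J^T$ is Markov. Then so is $J^t$ for all $t\le T$. We will derive \eqref{eq:prod} by letting $t\to0$. By Lemma \ref{lem:many}, the law of $J^t$ has density $N\phi(x_0)e^{-\lambda t}R(\xi)/\phi(\xi_t)$ with respect to $\Q_{x_0}$, where
\[
R(\xi)=\E^\xi\big[2^{B_t}h(\xi_t;Y_t)\big].
\]
Fix $x,x',z\in D$ and a connected open set $U\ni x_0,x,x',z$ whose closure lies in $D$. We consider only paths $\xi$ in $U$.

First we bound $B_t$. Drive the successive particles born on $\xi$ by fresh independent Brownian motions. Such a particle can die by time $t$ only if its driving motion travels the distance from $U$ to $\prt D$ within time $t$. These events are independent and have a common probability $\eta_t$, which tends to $0$. At most $N-1$ of these particles survive until time $t$. So the probability that $B_t\ge l$ is at most $2^l\eta_t^{\,l-N+1}$ for $l\geq N$, even conditionally on the history up to the first death. In particular, for small $t$ the conditional expectation of $4^{B_t}$ is bounded uniformly in $\xi$.

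Let $d_t>0$ be the probability that some free particle dies by time $t$. It does not depend on $\xi$, and $d_t\to0$. Choose $u\in(0,t/3)$ so small that the first death falls in $[0,u]\cup[t-2u,t]$ with probability at most $td_t$. Say that $\xi$ \emph{rests at} $z$ if $|\xi_s-z|<t$ for $s\in[u,t-2u]$.

Suppose that $\xi$ rests at $z$, and condition on a death by time $t$. With probability $1-o(1)$, the following all hold: the death occurs in $[u,t-2u]$, it is the only death by time $t$, the other free particles stay within $o(1)$ of $x_0$, and the reborn particle stays within $o(1)$ of its birthplace. By the bound on $4^{B_t}$, the remaining event contributes $o(1)$ to the conditional expectation of $2^{B_t}$. Hence, uniformly in such $\xi$,
\begin{equation}\label{eq:short}
R(\xi)=A_t(\xi_t)+\eps d_t\big(2g(\xi_t,z)+(N-2)b(\xi_t)+o(1)\big).
\end{equation}
Here $A_t$ is the contribution of the event that no death occurs. It depends on $\xi$ only through $\xi_t$, and $A_t\to b$ uniformly on $U$. The same formula holds with $x_0$ in place of $z$.

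Under $\Q_{x_0}$, sample the position at time $t-u$. Given this position, sample independently two pasts $\omega,\omega'$ on $[0,t-u]$ and two futures $\chi,\chi'$ on $[t-u,t]$. Both $\Q_{x_0}$ and the law of $J^t$ make the past and the future conditionally independent. So the density factorizes, and a.s.
\[
R(\omega\chi)R(\omega'\chi')=R(\omega\chi')R(\omega'\chi),
\]
where juxtaposition means concatenation. With positive probability, all four pieces stay in $U$, $\omega$ rests at $z$, $\omega'$ rests at $x_0$, and $\chi,\chi'$ end within $t$ of $x,x'$, respectively. Insert \eqref{eq:short} for such a quadruple. The products of two factors $A_t$ cancel exactly. Dividing by $2\eps d_t$ and letting $t\to0$, we obtain
\[
b(x')\big(g(x,z)-b(x)\big)=b(x)\big(g(x',z)-b(x')\big).
\]
So $g(x,z)/b(x)$ does not depend on $x$. This is \eqref{eq:prod}, a contradiction.
\end{proof}

\section{A hierarchy of martingales}\label{sec:hier}

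In this section $p\in\{1,2\}$, the horizon $T$ and the frozen paths $\xi$ are fixed, and $N$ is large. We will compute the expectation in Lemma \ref{lem:many} to any order in $\eps$.

\subsection{The effect of a death}
We denote the position of a particle that has just died by $\prt$, and set $\phi(\prt)=0$. A \emph{kernel of order} $q\ge0$ is a bounded measurable function of $q$ positions. Let $\theta_0=1/(2\|\phi\|_\infty)$. For a kernel $f$ of order $q$ and a list $y$ of positions, put
\[
I_rf(y)=\int_0^{\theta_0}\theta^{r+p-1}\sum_{i_1,\dots,i_q\text{ distinct}}f(y_{i_1},\dots,y_{i_q})\prod_{j\notin\{i_1,\dots,i_q\}}(1-\theta\phi(y_j))\,d\theta,
\]
\[
\la f\ra=I_qf,\qquad [f]=I_{q+1}f.
\]
We extend both brackets linearly to finite sums of kernels of different orders. They do not change when $f$ is symmetrized.

Call $y$ \emph{good} if it has at most $N$ entries and $s:=\sum\phi(y_j)\ge\delta N/2$. The full product over $j$ lies between $e^{-\theta s-CN\theta^2}$ and $e^{-\theta s}$, and each factor is at least $1/2$. So for a good list and a kernel whose order and norm are bounded,
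\begin{equation}\label{eq:size}
\la f\ra=O(N^{-p}),\qquad [f]=O(N^{-p-1}),\qquad \la1\ra=s^{-p}(1+O(\eps)).
\end{equation}
We write $\simeq$ for equality up to $O(e^{-cN})$ on good lists. Differentiating the product in $\theta$ and integrating by parts gives
\begin{equation}\label{eq:parts}
\la f\otimes\phi\ra\simeq(q+p)\la f\ra,\qquad\text{so}\qquad \la\phi^{\otimes q}\ra\simeq(p)_q\la1\ra,
\end{equation}
where $(p)_q=p(p+1)\cdots(p+q-1)$.

For symmetric $f$ of order $q$, let $\phi_1f$ be $f$ multiplied by $\phi$ of its first argument. Let $f^\Delta(y_1,\dots,y_{q-1})=f(y_1,y_1,y_2,\dots,y_{q-1})$. Define
\begin{equation}\label{eq:A}
\cA_tf=f\otimes\phi^2-2q\,\phi_1f+q(q-1)f^\Delta+2\sum_{a=1}^p\big(qf(\xi^a_t,\cdot)-\phi(\xi^a_t)f\big).
\end{equation}
This is a sum of kernels of orders $q-1$, $q$ and $q+1$. It does not involve $N$.

\begin{lemma}\label{lem:death}
If $y$ is a good list of $N-p-1$ points of $D$, then
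\[
\eps\Big(\sum_l\la f\ra(y,y_l)+2\sum_a\la f\ra(y,\xi^a_t)\Big)-\la f\ra(y,\prt)\simeq\eps[\cA_tf](y)-q[f(\prt,\cdot)](y).
\]
\end{lemma}

\begin{proof}
All brackets without an argument are evaluated at $y$. Separating the terms that use the last entry $z$ as an argument of $f$, we have
\begin{equation}\label{eq:add}
\la f\ra(y,z)=\la f\ra-\phi(z)[f]+q[f(z,\cdot)].
\end{equation}
Take $z=y_l$ and sum over $l$, distinguishing whether $l$ is one of the indices used by the kernel. This gives
\begin{align*}
\sum_l\phi(y_l)[f]&=q[\phi_1f]+\la f\otimes\phi\ra-[f\otimes\phi^2],\\
\sum_l[f(y_l,\cdot)]&=(q-1)[f^\Delta]+\la f\ra-[\phi_1f].
\end{align*}
By \eqref{eq:parts},
\[
\sum_l\la f\ra(y,y_l)\simeq(N-1-2p)\la f\ra+\big[f\otimes\phi^2-2q\,\phi_1f+q(q-1)f^\Delta\big].
\]
Now use \eqref{eq:add} for $z=\xi^a_t$ and $z=\prt$. The coefficient of $\la f\ra$ is $\eps(N-1-2p+2p)-1=0$, and the remaining terms are as stated.
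\end{proof}

\subsection{Correctors}
Let $f_t$ and $s_t$, $t\le T$, be kernels of order $q$. We say that $f$ \emph{has drift} $s$ if
\[
e^{q\lambda t}f_t(W_t)-\int^te^{q\lambda u}s_u(W_u)\,du
\]
is a martingale up to and including the first death, or time $T$ if that is earlier. Here $W$ consists of $q$ independent Brownian motions started at any time from any point of $D^q$. For example, $\phi^{\otimes q}$ has drift $0$.

Let $R^q_u=e^{q\lambda u}P_u^{\otimes q}-\phi^{\otimes q}\alpha^{\otimes q}$, with $R^0_u=0$. By \eqref{eq:gap}, its norm on bounded functions is at most $Ce^{-\gamma u}$. For kernels $g_t$ of order $q\geq0$, and $y\in D^q$, $z\in D$, put
\[
(\cU g)_t(y,z)=\int_0^{T-t}\Big(R^q_ug_{t+u}(y)\,e^{\lambda u}\ell_z(u)+\phi^{\otimes q}(y)\,\alpha^{\otimes q}(g_{t+u})\,\mu_z(u)\Big)du.
\]
Set $(\cU g)_t(y,\prt)=g_t(y)$, and let $\cU g$ vanish when an entry of $y$ is $\prt$. We can rewrite the definition as
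\[
(\cU g)_t(y,z)=\int_0^{T-t}e^{(q+1)\lambda u}P^{\otimes q}_ug_{t+u}(y)\,\ell_z(u)\,du-\lambda\phi^{\otimes(q+1)}(y,z)\int_t^T\alpha^{\otimes q}(g_u)\,du .
\]
The first term is the expected value of the boundary data at the first death, with the exponential weight. By the strong Markov property it has drift $0$. Hence
\begin{equation}\label{eq:driftU}
\cU g\text{ has drift }\lambda\,\alpha^{\otimes q}(g_t)\,\phi^{\otimes(q+1)}.
\end{equation}

If $s_t$ has order $q\ge1$ and $\alpha^{\otimes q}(s_t)=0$, put
\[
(\cV s)_t=-\int_0^{T-t}R^q_us_{t+u}\,du=-\int_0^{T-t}e^{q\lambda u}P_u^{\otimes q}s_{t+u}\,du ,
\]
with value $0$ when an entry is $\prt$. Then $\cV s$ has drift $s$. By \eqref{eq:mu} and $\alpha^{\otimes q}R^q_u=0$, the kernels $\cU g$ and $\cV s$ integrate to zero against the corresponding power of $\alpha$.

We apply $\cA_t$, $\cU$ and $\cV$ to sums of kernels order by order. Let $f_0=1$, a kernel of order $0$. For $j\ge1$ define
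\begin{equation}\label{eq:rec}
\begin{aligned}
g_j(t)&=\cA_tf_{j-1}(t),&\qquad e_j(t)&=\lambda\sum_q(p)_{q+1}\,\alpha^{\otimes q}\big(g_j^{(q)}(t)\big),\\
s_j(t)&=\sum_{i=1}^{j-1}e_i(t)f_{j-i}(t),& f_j&=\mathrm{Sym}(\cU g_j+\cV s_j).
\end{aligned}
\end{equation}
Here $g^{(q)}$ is the part of order $q$ and Sym denotes symmetrization. By induction, $f_j$ is a sum of kernels of orders $1,\dots,2j$, each with zero integral against the power of $\alpha$. So $\cV s_j$ is well defined. The recursion makes sense for all measurable paths.

Property (i) of Theorem \ref{thm:law} holds for all the $f_j$ and $e_j$. Indeed, it is preserved by products and by $\cA_t$. It is preserved by $\cU$ and $\cV$ because they integrate the values at time $t+u$ against kernels with total mass at most $Ce^{-\gamma l}$ on $u\in[l,l+1]$. In particular,
\begin{equation}\label{eq:bd}
\int_0^Te_j(t)\,dt\text{ changes by at most }C(1+u)\text{ if $\xi$ is modified on an interval of length }u.
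\end{equation}

Let us compute the first two terms. We have $g_1=\phi^2-2\sum_a\phi(\xi^a_t)$, so
\begin{equation}\label{eq:e1}
e_1(t)=\lambda p(p+1)\kappa-2\lambda p\sum_a\phi(\xi^a_t).
\end{equation}
For $p=1$ this is \eqref{eq:H1}. In that case $f_1$ is the sum of a kernel of order $2$ that does not depend on $\xi$ and the kernel
\[
w_t(z)=-2\int_t^T\mu_z(u-t)\phi(\xi_u)\,du .
\]
By \eqref{eq:A}, the kernel of order $2$ contributes to $e_2(t)$ a bounded function of $(T-t,\xi_t)$. Since $\alpha(w_t)=0$, the kernel $w_t$ contributes
\[
-4\lambda\,\alpha(\phi w_t)+2\lambda\,w_t(\xi_t).
\]
By Fubini's theorem, the time integral of the first term is that of $\phi(\xi_u)$ times a bounded deterministic function of $u$. The second term gives the double integral in \eqref{eq:H2}. This proves parts (i) and (ii) of Theorem \ref{thm:law}, with the $e_j$ taken for $p=1$.

\begin{proposition}\label{prop:main}
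Let $k\geq1$, $e=\sum_{j=1}^k\eps^je_j$ and $\varrho=T\wedge\sigma$. If $S_0\ge\delta N$ then, uniformly in $\xi$,
\[
\E^\xi\Big[2^{B_\varrho}\exp\Big(-p\lambda\varrho-\int_0^\varrho e(t)\,dt\Big)S_\varrho^{-p}\Big]=S_0^{-p}\exp\big(O(\eps+T\eps^{k+1})\big).
\]
\end{proposition}

\begin{proof}
Let $\Phi_t=\sum_{j=0}^k\eps^j\la f_j(t)\ra(Y_t)$ and
\[
L_t=2^{B_t}\exp\Big(-p\lambda t-\int_0^te(u)\,du\Big)\Phi_t.
\]
Rebirths only increase $S$. So the list of free particles is good up to and including time $\varrho$, both before and after each rebirth. By \eqref{eq:size},
\begin{equation}\label{eq:Phi}
\Phi_t=S_t^{-p}(1+O(\eps)),\qquad t\le\varrho.
\end{equation}

Consider the motion between rebirths. For $f$ of order $q$ with drift $s$, the substitution $\theta=ue^{\lambda t}$ gives
\[
e^{-p\lambda t}\la f_t\ra(Y_t)=\int_0^{\theta_0e^{-\lambda t}}u^{q+p-1}\sum_{i_1,\dots,i_q}e^{q\lambda t}f_t(Y_t^{i_1},\dots,Y_t^{i_q})\prod_{j\notin\{i_1,\dots,i_q\}}\big(1-ue^{\lambda t}\phi(Y^j_t)\big)\,du .
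\]
Each factor in the product is a martingale, and different factors in a summand involve different particles. The moving upper limit contributes an exponentially small term. So the finite variation part of this process has derivative $\simeq e^{-p\lambda t}\la s_t\ra(Y_t)$. For $f=f_j$, $j\ge1$, by \eqref{eq:driftU}, \eqref{eq:parts} and \eqref{eq:rec}, the bracket of the drift is
\[
\simeq\ \la s_j\ra+e_j\la1\ra=\sum_{i=1}^je_i\la f_{j-i}\ra .
\]
Multiplying by $\eps^j$ and summing over $j\le k$, we get $e(t)\Phi_t+O(\eps^{k+1}N^{-p})$. Hence, between rebirths, $dL_t$ is the differential of a martingale plus $O(\eps^{k+1})L_t\,dt$.

At a rebirth, the new particle chooses each of the other $N-1$ particles with probability $\eps$, and $2^B$ doubles if the choice is a frozen particle. So Lemma \ref{lem:death} computes the expected jump. By construction, the terms $q[f(\prt,\cdot)]$ for the parts of $f_j$ add up to $[g_j]=[\cA_tf_{j-1}]$ if $j\ge1$, and to $0$ if $j=0$. The sum over $j$ telescopes and leaves
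\[
\eps^{k+1}[\cA_tf_k]+O(e^{-cN})=O(\eps^{k+2})\Phi_{t-}.
\]

It follows that, for large $C$, the process $L_t\exp\big(\mp C(\eps^{k+1}t+\eps^{k+2}K_t)\big)$ stopped at $\varrho$ is a supermartingale for the upper sign and a submartingale for the lower sign. It is bounded for fixed $N$ and $T$, because $K_\varrho\le\Lambda N(1+T)+1$. Optional stopping, this bound on $K_\varrho$ and \eqref{eq:Phi} complete the proof.
\end{proof}

\section{The law of the spine on polynomial time scales}\label{sec:law}

It remains to remove the stopping time $\sigma$ and to pass from a sampled ancestral line to the spine. We assume \eqref{eq:start}. Since the constants in Theorems \ref{thm:law} and \ref{thm:four} may be enlarged, we also assume that $N$ is large.

\begin{lemma}\label{lem:good}
There are $\delta\in(0,\delta_0)$ and $\Lambda$, depending only on $D$ and $\delta_0$, such that $\P(\sigma\le N^r)\le CN^{-r}$ for every $r$.
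\end{lemma}

\begin{proof}
We may assume that $\delta_0\le1/2$. Let $m_t$ be the empirical measure of the particles, $\rho=1-1/N$ and $b\ge1$. For $0\le f\le1$ and $t\le b$, $t<\zeta$, put $u_t=P_{b-t}f$ and
\[
M^f_t=\rho^{K_t}m_t(u_t).
\]
A rebirth multiplies $m_t(u_t)$ by $1/\rho$ on average. So $M^f$, stopped at any given death, is a martingale.

Its jump at the $l$-th death is at most $\rho^{l-1}/N$ in absolute value, so the squared jumps add up to at most $1/N$. The quadratic variation of its continuous part is $A_t/N$, where $A$ is the increasing part of $\rho^{2K_t}m_t(u_t^2)$ between deaths. The last process takes values in $[0,1]$, and the absolute values of its jumps add up to at most $\sum_l3\rho^{2(l-1)}/N\le3$. Hence the conditional expectation of the increase of $A$ after any stopping time is at most $4$. The energy inequality \cite[Ch.~VI]{DM} gives $\E A^n\le4^nn!$. By the Burkholder-Davis-Gundy inequality, for every $n$,
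\begin{equation}\label{eq:BDG}
\E\sup_t|M^f_t-M^f_0|^{2n}\le C_nN^{-n}.
\end{equation}

By \eqref{eq:gap}, we can choose $b$ so that $m(P_b\phi)\ge\frac34m(P_b1)$ for every probability measure $m$ with $m(\phi)\ge\delta_0$. The starting values of $M^\phi$ and $M^1$ are bounded below by a positive constant. So by \eqref{eq:BDG}, outside an event of probability $O(N^{-n})$, both martingales stay within a factor $1\pm1/10$ of their starting values. In that case
\[
\rho^{K_t}m_t(\phi)=e^{\lambda(b-t)}M^\phi_t\ge\delta:=\delta_0e^{-\lambda b}/2 .
\]
This implies $S_t\ge\delta N$ and $K_t\le N\log(\|\phi\|_\infty/\delta)$, and therefore $\zeta>b$. Moreover $m_b(\phi)=M_b^\phi/M_b^1\ge1/2\geq\delta_0$. We can thus repeat the argument on consecutive intervals of length $b$. Take $\Lambda=\log(\|\phi\|_\infty/\delta)$ and $n\ge2r$.
\end{proof}

The next lemma is a standard consequence of coupling.

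\begin{lemma}\label{lem:conc}
Let $\xi$ be a homogeneous Markov process in $D$ whose transition kernel at time $t_0$ is bounded below by $\beta/3$. Let $F$ be a functional of paths on $[0,T]$ that changes by at most $a(1+u)$ when the path is modified on an interval of length $u$. Then, for every initial law,
\[
\E e^{F-\E F}\le e^{Ca^2(1+T)}.
\]
\end{lemma}

\begin{proof}
Two copies of $\xi$ with arbitrary starting points can be coupled so that they agree after a time with mean at most $3t_0$. So the martingale obtained by conditioning $F$ on $\xi|_{[0,l]}$, $l=0,1,\dots$, starting from $\E F$, has increments bounded by $a(2+3t_0)$. Apply Hoeffding's lemma to each increment.
\end{proof}

\begin{lemma}\label{lem:coal}
With probability at least $1-C/N^2$, we have $\sigma>N^2$ and all particles alive at time $N^2$ descend from the same initial particle.
\end{lemma}

\begin{proof}
Let $T=N^2$, $p=2$ and $k=1$. By \eqref{eq:e1}, $\int_0^Te=F(\xi^1)+F(\xi^2)$, where
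\[
F(\xi)=\eps\lambda\int_0^T(3\kappa-4\phi(\xi_t))\,dt.
\]
Since $S_T\le CN$ and $S_0\ge\delta_0N$, Proposition \ref{prop:main} gives
\[
\E^\xi[2^{B_T}e^{-2\lambda T};\sigma>T]\le Ce^{F(\xi^1)+F(\xi^2)}.
\]
By Lemma \ref{lem:many}, the expected number of pairs of particles at time $T$ with different initial ancestors, on the event $\{\sigma>T\}$, is at most
\[
CN^2\Big(\sup_x\int\frac{e^{F(\xi)}}{\phi(\xi_T)}\,\Q_x(d\xi)\Big)^2.
\]
The last unit of time contributes $O(\eps)$ to $F$. The conditional expectation of $1/\phi(\xi_T)$ given $\xi_{T-1}$ is bounded, by \eqref{eq:IU} and $\beta(1/\phi)=1$. The mean of $F$ is $-\lambda\kappa\eps T+O(\eps)$, because $\beta(\phi)=\kappa$. By Lemma \ref{lem:conc}, the integral is at most $C\exp(-\lambda\kappa\eps T+C\eps^2T)\le Ce^{-cN}$. Now use Lemma \ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Only (iii) remains. Let $p=1$. We may assume that $T\le N^{k+1}$. Put
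\[
\eta=\eps+T\eps^{k+1},\qquad H_t=\sum_{j\le k}\eps^jH_{j,t},\qquad Z_t(x)=\int e^{H_t}d\Q_x,\qquad Z^*=\sup_{t\le T,\,x\in D}Z_t(x).
\]
Note that $Z^*<\infty$. Define the measure
\[
\nu_i(A)=\E\Big[\sum_j\pi^j_T\,\bone\{\text{the ancestral path of $j$ is in }A\};\ \sigma>T\Big],
\]
where $j$ runs over the descendants of $i$ at time $T$. We write $|\nu|$ for the total mass of $\nu$.

Multiply the identity in Proposition \ref{prop:main} by $\phi(x_i)e^{H_T(\xi)}\Q_{x_i}(d\xi)$, and split the expectation according to whether $\sigma>T$. By Lemma \ref{lem:many}, the part $\sigma>T$ gives $\nu_i$. In the other part, the remaining factor $\exp(\int_\sigma^Te)$ equals $e^{H_{T-\sigma}}$ evaluated on the path shifted by $\sigma$. By the strong Markov property of $\xi$, it integrates to $Z_{T-\sigma}(\xi_\sigma)$. Using Lemma \ref{lem:many} again, we get
\begin{equation}\label{eq:dens}
\pi_0^i\,e^{H_T}\,d\Q_{x_i}=e^{O(\eta)}\,d(\nu_i+\nu_i'),\qquad \nu_i'\ge0,\qquad \sum_i|\nu_i'|\le Z^*\,\P(\sigma\le T).
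\end{equation}
Also $\sum_i|\nu_i|=\P(\sigma>T)$. The same statements hold for every horizon $t\le T$.

We claim that $Z^*\le C$. Let $x_*$ maximize $\phi$, so that $\phi(x_*)\ge1$. The first $t_0$ units of time contribute $O(\eps)$ to $H_t$, and $1/2\le q_{t_0}\le3/2$. So $Z_t(x)\le CZ_t(x_*)$ for all $x$ and $t$. Apply \eqref{eq:dens} with all particles started from $x_*$. By Lemma \ref{lem:good}, we get $Z^*\le C(1+Z^*/N)$, which proves the claim. Consequently
\begin{equation}\label{eq:norm}
\sum_i\pi^i_0Z_T(x_i)=1+O(\eta),\qquad \Big\|\G_{k,T}-\sum_i\nu_i\Big\|\le C\eta .
\end{equation}

The first relation in \eqref{eq:norm} holds for all starting points with $S_0\geq N/2$. Use it first with all particles at $x_*$, and then with $\lfloor N/2\rfloor$ of them moved to $x$. This gives $\phi(x)|Z_T(x)-1|\le C\eta$ for all $x\in D$. By \eqref{eq:dens} and \eqref{eq:start},
\begin{equation}\label{eq:labels}
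\sum_i\big||\nu_i|-\pi^i_0\big|\le C\eta .
\end{equation}

Let $h_i$ be the probability that at some time before $\zeta$ all particles descend from $i$. Use \eqref{eq:labels} with horizon $N^2$ and $k=2$, so that $\eta=O(\eps)$. For this horizon, Lemma \ref{lem:coal} gives $\sum_i|h_i-|\nu_i||\le C/N^2$. Hence
\begin{equation}\label{eq:h}
\sum_i|h_i-\pi^i_0|\le C\eps .
\end{equation}

Finally, return to the horizon $T$. On $\{\sigma>T\}$ we have $S_T\ge\delta N$. So \eqref{eq:h} applies to the process restarted at time $T$, with $\delta$ in place of $\delta_0$. Given the history up to $T$, the path $J^T$ is therefore the ancestral path of particle $j$ with probability $\pi_T^j$, up to a total error $C\eps$. Thus $\|\Law(J^T)-\sum_i\nu_i\|\le C\eps$, and \eqref{eq:norm} completes the proof.
\end{proof}

\section{The time scale $N^4$}\label{sec:four}

\subsection{Approximation by a diffusion}

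\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:four}]
The operator $f\mapsto\int f(\xi_1)\exp(-2\lambda\eps\int_0^1\phi(\xi_t)dt)\,d\Q_x$ on bounded functions is within $O(\eps)$, in norm, of the transition operator of $\Q$ at time $1$. By \eqref{eq:IU}, the latter has $1$ as a simple isolated eigenvalue. By perturbation theory \cite{Kato}, the former has an eigenfunction $1+O(\eps)$. Its product with $\phi$ is a positive eigenfunction of the Feynman-Kac semigroup with potential $2\lambda\eps\phi$, hence a multiple of $\psi_N$. So, with a suitable normalization, $\psi_N/\phi=1+O(\eps)$ uniformly. Therefore, on $[0,T]$,
\[
d\Q^N=\mathrm{const}\cdot e^{\eps H_{1,T}+O(\eps)}\,d\Q_\pi .
\]
The same holds for each starting point. In particular, Lemma \ref{lem:conc} applies to $\Q^N$.

We may assume that $T\le N^4$. Let $F=\sum_{j=2}^4\eps^jH_{j,T}$. Then $\G_{4,T}$ is within $C\eps$ of the measure with density $\Xi=e^{F-\E F}/\E e^{F-\E F}$ with respect to $\Q^N$, where the expectations are under $\Q^N$. The denominator is at least $1$, by Jensen's inequality. By \eqref{eq:bd} and Lemma \ref{lem:conc} with $a=C\eps^2$,
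\[
\E(\Xi-1)^2\le e^{C\eps^4(1+T)}-1\le C\eps^4(1+T).
\]
Together with Theorem \ref{thm:law} for $k=4$, this proves the upper bound in (i).

At time $N$, the diffusion $\Q^N$ is within $Ce^{-cN}$ of its stationary law, under which it is reversible. So the upper bound in (ii) follows from that in (i) for the horizon $N+T$.
\end{proof}

\subsection{A test that rejects all Markov laws}
Let $n$ be an even integer and let $\mathbb L$ be a law on paths indexed by $[0,n]$. Let $\wh{\mathbb L}$ be the law of a pair $(\omega,\omega')$ constructed as follows. Sample the positions at integer times according to $\mathbb L$. Given these, sample two independent paths from the conditional law. Write $\omega_m$ for the segment of $\omega$ on $[m-1,m]$, shifted to $[0,1]$. The $m$-th \emph{swap} exchanges $\omega_m$ and $\omega'_m$. If $\mathbb L$ is Markov, then $\wh{\mathbb L}$ is invariant under each swap.

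Let $\Aff(\mathbb L,\mathbb L')=\int\sqrt{d\mathbb L\,d\mathbb L'}$ be the Hellinger affinity. If $\mathbb S,\mathbb S'$ are the laws of the positions at integer times, and $a$ is the affinity of the conditional laws, then
\[
\Aff(\mathbb L,\mathbb L')=\int a\sqrt{d\mathbb S\,d\mathbb S'},\qquad \Aff(\wh{\mathbb L},\wh{\mathbb L}')=\int a^2\sqrt{d\mathbb S\,d\mathbb S'}.
\]
By the Cauchy-Schwarz inequality, for every event $E$,
\begin{equation}\label{eq:aff}
\big(1-\|\mathbb L-\mathbb L'\|\big)^2\le\Aff(\mathbb L,\mathbb L')^2\le\Aff(\wh{\mathbb L},\wh{\mathbb L}')\le\wh{\mathbb L}(E^c)^{1/2}+\wh{\mathbb L}'(E)^{1/2}.
\end{equation}

Extend $\phi$ and $\mu$ by zero outside $D$. The interaction between two adjacent segments $a,b$ in \eqref{eq:H2} is $-4\lambda\Gamma(a,b)$, where
\[
\Gamma(a,b)=\int_0^1\!\!\int_0^1\mu_{a(t)}(1+u-t)\,\phi(b(u))\,dt\,du .
\]
Put
\[
\Theta_m=\Gamma(\omega_m,\omega_{m+1})+\Gamma(\omega'_m,\omega'_{m+1})-\Gamma(\omega_m,\omega'_{m+1})-\Gamma(\omega'_m,\omega_{m+1}).
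\]
Define $\Theta^*_m$ in the same way, with $\Gamma(a,b)$ replaced by $\Gamma(b(1-\cdot),a(1-\cdot))$. Both quantities are bounded. They change sign under each of the swaps $m$ and $m+1$, and they are invariant under all other swaps.

\begin{lemma}\label{lem:nondeg}
Under $\wh{\Q}_\beta$, neither $\Theta_1$ nor $\Theta_1-\Theta^*_1$ vanishes almost surely.
\end{lemma}

\begin{proof}
Let $M(y)=\int_0^2\min(s,2-s)\mu_y(s)\,ds$. We first show that $M$ is not of the form $a\phi+b$. As $y\to\prt D$, we have $\tau\to0$ in probability and $\phi(y)\to0$, so $M(y)\to0$. This forces $b=0$. By \eqref{eq:mu}, $\alpha(M)=0$, which forces $a=0$. On the other hand, let $(\lambda_l,\phi_l)_{l\ge1}$ be the orthonormal Dirichlet eigenpairs and $c_l=\int\phi_l$. Then
\[
\int_D\mu_y(s)\,dy=\sum_{l\ge2}\lambda_lc_l^2e^{-(\lambda_l-\lambda)s}>0,
\]
because the constant function is not a multiple of $\phi$. So $\int M>0$, a contradiction.

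Fix $y,y',z,z'\in D$ and a connected open set containing them whose closure lies in $D$. With positive probability, $\omega_1,\omega_1',\omega_2,\omega_2'$ stay in this set, and are arbitrarily close to $y,y',z,z'$, respectively, outside an arbitrarily short set of times. By continuity of $\mu$, the values of $\Theta_1$ and $\Theta_1^*$ are then arbitrarily close to
\[
(M(y)-M(y'))(\phi(z)-\phi(z'))\quad\text{and}\quad(\phi(y)-\phi(y'))(M(z)-M(z')).
\]
Choose $z,z'$ with $\phi(z)\ne\phi(z')$. If the first expression vanished for all $y,y'$, or equalled the second one for all $y,y'$, then $M$ would be of the form $a\phi+b$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:four}]
The restriction of a Markov law to a shorter interval is Markov. So in (i) it suffices to consider $T\le N^5$. We may thus assume in both parts that $T\le N^r$ for an integer $r\ge5$. We may also assume that $T\geq N^4$, since otherwise the bounds are trivial for large $C$.

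By Theorem \ref{thm:law}, at a cost $C/N$ we can replace the law of the spine by $\G=\G_{r,T}$ in (i), and by $\G=\G_{r,N+T}$ in (ii). Let $H$ denote the corresponding energy $\sum_{j\le r}\eps^jH_j$. Let $n=2\lfloor T/2\rfloor$. Let $\mathbb L$ be the law under $\G$ of the path in a window of length $n$, shifted to $[0,n]$. In (i) the window starts at $0$. In (ii) it is centered in $[N,N+T]$.

In (i), let $\mathbb L'$ be any Markov law and $\wt\Theta_m=0$. In (ii), let $\mathbb L'$ be the time reversal of $\mathbb L$ and $\wt\Theta_m=\Theta^*_m$. It suffices to show that $\|\mathbb L-\mathbb L'\|\ge1-Ce^{-c\eps^4n}$. Put $U_m=\wt\Theta_m-\Theta_m$.

\emph{Step 1.} Let $\mathcal G_m$ be the $\sigma$-field of events invariant under the swaps $m$ and $m+1$. We claim that
\begin{align}
\wh{\mathbb L}(U_m\mid\mathcal G_m)&=-2\lambda\eps^2U_m\Theta_m+O(\eps^3),\label{eq:c1}\\
\wh{\mathbb L}'(U_m\mid\mathcal G_m)&=-2\lambda\eps^2U_m\wt\Theta_m+O(\eps^3).\label{eq:c2}
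\end{align}
To prove \eqref{eq:c1}, extend $\omega$ and $\omega'$ outside the window, as conditionally independent samples from $\G$, and condition on the extensions too. The four images of $(\omega,\omega')$ under the two swaps can be indexed by signs $s,s'\in\{\pm1\}$. Since $\Q_\pi$ is Markov, their conditional probabilities are proportional to the values of $\exp(H(\omega)+H(\omega'))$ at these images.

The single integrals in \eqref{eq:H1} and \eqref{eq:H2} contribute the same amount for all four images. By \eqref{eq:bd}, the terms with $j\ge3$ vary by $O(\eps^3)$. In the double integral, the only part involving both segments $m$ and $m+1$ is the one described by $\Gamma$. So the exponent equals
\[
\mathrm{const}+\eps^2\big(As+A's'-2\lambda\Theta_m\,ss'\big)+O(\eps^3),
\]
where $A$ and $A'$ are bounded, by \eqref{eq:mu}. The value of $U_m$ at the image is $ss'U_m$. Averaging over the four images gives \eqref{eq:c1}.

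In case (ii), \eqref{eq:c2} is the same computation with time reversed. In case (i), its left side is $0$ by invariance under swaps, and $\wt\Theta_m=0$.

\emph{Step 2.} We claim that, for some $c_0>0$,
\begin{equation}\label{eq:ld}
\wh{\mathbb L}\Big(\sum_{m\text{ odd}}U_m^2<c_0n\Big)\le Ce^{-cn}.
\end{equation}
First replace $\G$ by $\Q_\pi$. Consider the odd $m>t_0$ in an arithmetic progression with difference $2t_0+2$. By Lemma \ref{lem:nondeg} and $q_{t_0}\ge1/2$, each of the corresponding events $\{U_m^2\ge c\}$ has conditional probability at least $c$ given the previous ones. So \eqref{eq:ld} holds for $\Q_\pi$, by comparison with a binomial distribution.

The density of $\G$ with respect to $\Q_\pi$ lies between $e^{-C\eps n}$ and $e^{C\eps n}$. Hence the density of the corresponding law of pairs is at most $e^{3C\eps n}$. For large $N$ this does not affect the form of \eqref{eq:ld}.

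\emph{Step 3.} Let
\[
\Psi=\sum_{m\text{ odd}}\big(U_m+2\lambda\eps^2U_m\wt\Theta_m\big),\qquad E=\{\Psi\ge\lambda c_0\eps^2n\}.
\]
Let $\mathcal H_m\subset\mathcal G_m$ be the $\sigma$-field of events invariant under all swaps with index at least $m$. These $\sigma$-fields increase with $m$. For odd $m$, the summands of $\Psi$ with index less than $m$ are $\mathcal H_m$-measurable. The products $U_m\Theta_m$, $U_m\wt\Theta_m$ and $U_m^2$ are invariant under all swaps.

By Step 1, under $\wh{\mathbb L}'$ the sum $\Psi$ is a martingale with at most $n$ bounded increments, plus $O(\eps^3n)$. Under $\wh{\mathbb L}$ it is such a martingale plus
\[
2\lambda\eps^2\sum_{m\text{ odd}}U_m^2+O(\eps^3n).
\]
Azuma's inequality and \eqref{eq:ld} give
\[
\wh{\mathbb L}'(E)+\wh{\mathbb L}(E^c)\le Ce^{-c\eps^4n}.
\]
The constants do not depend on $\mathbb L'$. The theorem now follows from \eqref{eq:aff}.
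\end{proof}

\end{document}
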